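\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb,amsmath,a4wide}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}

\begin{document}

\title[Random logistic maps with arbitrary critical orbits]{Annealed and quenched decay of correlations for random logistic maps with arbitrary critical orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study i.i.d.\ compositions of logistic maps in which the full map $4x(1-x)$ has probability greater than $\frac12$ and the other parameters, bounded away from zero, have an arbitrary distribution. Unimodal maps of higher order are also allowed. Nothing is assumed about the critical orbits, and the noise may be discrete. We prove that an absolutely continuous stationary probability measure exists exactly when the origin is repelling on average, and that it is unique. For an explicit $\kappa>1$, annealed correlations decay at least like $n^{1-\kappa+o(1)}$ and quenched correlations at least like $\exp(-n^{1-1/\kappa-o(1)})$. The critically intermittent pair $2x(1-x)$, $4x(1-x)$ shows that the threshold and both exponents are optimal. In particular, this pair mixes polynomially on average, but at a stretched exponential rate along almost every realisation.
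\end{abstract}

\maketitle

\section{Introduction}

Orbits of an intermittent system switch between chaotic bursts and long quiet phases \cite{PM}. The best understood cause is a neutral fixed point, which leads to polynomial decay of correlations \cite{LSV,Y99}. For random compositions of such maps, polynomial bounds are known both for the \emph{annealed} correlations, which are averaged over the noise \cite{BBD}, and for the \emph{quenched} correlations, for which a typical realisation of the noise is fixed \cite{BBR}.

\medskip
Another cause appears in random compositions of the logistic maps $Q_a(x)=ax(1-x)$. A run of the map $Q_2$ takes an orbit superexponentially close to $\frac12$, and $Q_4$ then sends it, via $1$, close to the repelling fixed point $0$. This is the \emph{critical intermittency} of Abbasi, Gharaei and Homburg \cite{AGH}. Homburg, Kalle, Ruziboev, Verbitskiy and Zeegers \cite{HKRVZ} proved that this system has an absolutely continuous stationary probability measure if and only if $Q_2$ has probability less than $\frac12$, and they conjectured polynomial decay of correlations. Kalle and Zeegers \cite{KZ} proved polynomial annealed decay for a modified system, in which the right branches are replaced by $2x-1$.

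\medskip
These results on finiteness and decay rest on the fact that all critical orbits lie in $\{0,\frac12,1\}$. If $Q_2$ is replaced by another map $Q_a$, the critical point usually has infinitely many images, these may return arbitrarily close to it, and no Markov partition is available. For i.i.d.\ parameters, Athreya and Dai \cite{AD} showed that $\E\log a>0$ is necessary for the existence of a stationary probability measure on $(0,1)$, and sufficient if $\E|\log(4-a)|<\infty$. The last condition excludes an atom at $4$, and their result does not address absolute continuity. Convergence results such as \cite{BM,BBM,LTT} use noise with a density. Ara\'ujo and Solano \cite{AS} obtain absolutely continuous measures for general noise, but they assume positive Lyapunov exponents and give no rates.

\medskip
In this article we remove all assumptions on the critical orbits, and we obtain quenched as well as annealed rates. Fix $h_0\in(0,1)$ and a finite set $\mathbf L\subseteq[2,\infty)$, and put $\Sigma=[h_0,1]\times\mathbf L$. For $j=(h,\ell)\in\Sigma$ let
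\begin{equation}\label{maps}
T_j:[0,1]\to[0,1],\qquad T_j(x)=h\big(1-|1-2x|^{\ell}\big).
\end{equation}
For $\ell=2$ this is $Q_{4h}$. Call $T_j$ \emph{good} if $h=1$ and \emph{bad} otherwise, and let $\Sigma_G$ and $\Sigma_B$ be the corresponding index sets. The bad maps of \cite{HKRVZ,KZ} fix the critical point, which here would mean $h=\frac12$. Ours may send it anywhere in $[h_0,1)$.

Let $\mathbf p$ be any Borel probability measure on $\Sigma$ with $\mathbf p(\Sigma_B)>0$, let $\Pb$ be the corresponding product measure on sequences, and let
\[F:\Sigma^{\mathbb N}\times[0,1]\to\Sigma^{\mathbb N}\times[0,1],\qquad F(\omega,x)=(\sigma\omega,T_{\omega_1}(x)),\]
where $\sigma$ is the shift. Write $T^n_\omega=T_{\omega_n}\circ\dots\circ T_{\omega_1}$, and $\lambda$ for Lebesgue measure on $[0,1]$. An \emph{acs measure} is a measure $\mu\ll\lambda$ such that $\Pb\times\mu$ is $F$-invariant. Set
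\[\theta=\int_{\Sigma_B}\ell\,d\mathbf p,\qquad \chi=\int_\Sigma\log(2h\ell)\,d\mathbf p .\]
The number $\chi$ is the Lyapunov exponent at the origin.

\begin{theorem}\label{thmA}
Assume that $\theta<1$. Then $F$ has an acs probability measure $\mu$ if and only if $\chi>0$. In that case $\mu$ is unique, its density is bounded away from zero, $F$ is mixing for $\Pb\times\mu$, and the Lyapunov exponent $\iint\log|DT_j|\,d\mu\,d\mathbf p(j)$ is positive.
\end{theorem}

The condition $\theta<1$ cannot be relaxed. If all bad maps have $h=\frac12$ and $\theta\ge1$, there is no acs probability measure \cite{HKRVZ}.

When $\theta<1$, define $\kappa>1$ by
\begin{equation}\label{kappa}
\int_{\Sigma_B}\ell^{\kappa}\,d\mathbf p=1 .
\end{equation}
For $\alpha\in(0,1]$ and $\phi:[0,1]\to\R$, let $|\phi|_\alpha$ be the sum of the supremum norm and the $\alpha$-H\"older constant. For $f\in L^\infty(\Pb\times\mu)$ put
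\[Cor_n(f,\phi)=\int f\circ F^n\cdot\phi\,d\Pb\times\mu-\int f\,d\Pb\times\mu\int\phi\,d\mu .\]

\begin{theorem}\label{thmB}
Assume that $\theta<1$ and $\chi>0$. For each $\gamma>1-\kappa$ and $\alpha\in(0,1]$ there is a $C>0$ such that $|Cor_n(f,\phi)|\le C\|f\|_\infty|\phi|_\alpha\,n^{\gamma}$ for all $f$, $\phi$ and $n\ge1$.
\end{theorem}

Along a single realisation the decay is much faster. For this statement we take $\omega\in\Sigma^{\mathbb Z}$, and $\|\cdot\|$ is the total variation norm.

\begin{theorem}\label{thmC}
Assume that $\theta<1$ and $\chi>0$. There are probability measures $\mu_\omega\ll\lambda$ with $(T_{\omega_1})_*\mu_\omega=\mu_{\sigma\omega}$ almost surely and with the following property. For each $\gamma\in(0,1-\frac1\kappa)$, $\alpha\in(0,1]$ and almost every $\omega$ there is a $C_\omega>0$ such that
\[\Big\|(T^n_\omega)_*(\phi\,\nu)-\Big(\int\phi\,d\nu\Big)\mu_{\sigma^n\omega}\Big\|\le C_\omega|\phi|_\alpha\,e^{-n^\gamma}\]
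for all $\phi$ and $n$, both for $\nu=\mu_\omega$ and for $\nu=\lambda$.
\end{theorem}

For logistic maps the hypotheses take a simple form.

\begin{cor}\label{cor}
Let the parameters of the maps $Q_a$ be i.i.d.\ in $[a_0,4]$, $a_0>0$, with $q=\Pb(a=4)\in(\frac12,1)$ and $\chi=\E\log a>0$. Then Theorems \ref{thmA}--\ref{thmC} apply with $\kappa=\log_2\frac1{1-q}$, and the Lyapunov exponent is at least $(1-\frac1{2q})\chi$.
\end{cor}

This covers the pair $Q_a,Q_4$ for \emph{every} $a\in[\frac14,4)$ and every $q\in(\frac12,1)$, with no parameters excluded. Our last result shows that both exponents are optimal, and that the annealed decay is no faster than polynomial for a dense set of $a$.

\begin{theorem}\label{thmD}
Choose $Q_a$ with probability $p\in(0,\frac12)$ and $Q_4$ with probability $1-p$, and assume that $\chi>0$.
\begin{itemize}
\item[(i)] Let $a=4\sin^2(\pi i/2^{m+2})$ with $i$ odd and $m\ge0$. Then the bound in Theorem \ref{thmB} fails for $\phi(x)=x$ whenever $\gamma<1+\log_2(p(1-p)^m)$. For $m=0$ this means $a=2$ and $\gamma<1-\kappa$.
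\item[(ii)] Let $a=2$ and $\gamma>1-\frac1\kappa$. For almost every $\omega$ and all large $n$ there is a $\phi$ with $|\phi|_1\le1$, $\int\phi\,d\lambda=0$ and $\|(T^n_\omega)_*(\phi\lambda)\|\ge e^{-n^\gamma}$.
\end{itemize}
\end{theorem}

Thus critical intermittency is the worst case among all distributions with a given atom at $4$. To our knowledge no quenched rate was known even for $Q_2,Q_4$. The two exponents $1-\kappa$ and $1-\frac1\kappa$ are those of the annealed and quenched slowdown of random walks in random environments \cite{DPZ,GZ}, although we use no results from that theory.

\medskip
The idea of the proofs is as follows. In the hyperbolic metric of $(0,1)$, at distance about $e^{-s}$ from $\frac12$, a good map expands by at least $e^s$ and a bad map contracts by at most $e^{(\ell-1)s}$. So the logarithm of the inverse length of a small interval behaves like the fortune of a gambler, and $\theta<1$ says that the game is unfavourable. The stakes are set by the critical orbits, which we do not control, but one supermartingale bounds all strategies at once. Critical intermittency corresponds to the bold play of Dubins and Savage \cite{DS}.

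To exploit this we write densities as mixtures of uniform densities on intervals, in the spirit of standard pairs \cite{CD} and slice sampling \cite{Neal}. We then couple as in \cite{Y99}, using a polynomial drift condition as in \cite{JR}. The quenched result also needs a growth estimate that holds for all intervals simultaneously. Its proof uses a form of the binding to critical orbits of Benedicks and Carleson \cite{BC}, without any recurrence condition.

\medskip
Section \ref{s2} contains one-step estimates. In Section \ref{s3} we construct a Markov chain of intervals and prove Theorems \ref{thmA} and \ref{thmB} and Corollary \ref{cor}. Section \ref{s4} gives the growth estimate and Section \ref{s5} the proof of Theorem \ref{thmC}. Section \ref{s6} contains the proof of Theorem \ref{thmD} and some final remarks.

\section{Preliminaries}\label{s2}

\subsection{Notation and two probabilistic lemmas}
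From now on $\theta<1$, so that $q:=\mathbf p(\Sigma_G)>\frac12$. The letters $C$ and $c$ denote positive constants that may change from line to line. They depend only on $\Sigma$, $\mathbf p$ and the exponents that have been fixed. We write
\[\cL^n_\omega\nu=(T^n_\omega)_*\nu,\qquad \cP\nu=\int(T_j)_*\nu\,d\mathbf p(j).\]
Some constructions use auxiliary randomness. Then $\Pb$ and $\E$ refer to all randomness, and $\Pb_\omega$ and $\E_\omega$ to the auxiliary randomness for fixed $\omega$. The $L^k$ norm of a random variable is written $\|\cdot\|_k$.

Put $\eta_j=-1$ for $j\in\Sigma_G$ and $\eta_j=\ell-1$ for $j\in\Sigma_B$, and regard $\eta$ as a random variable on $(\Sigma,\mathbf p)$. Its mean is $\theta-1<0$.

\begin{lemma}\label{bold}
For each $k\in(1,\kappa)$ there is a $c_k>0$ such that
\[\|w+(\eta+c_k)z\|_k\le w-c_kz\qquad\text{whenever }0\le z\le w.\]
\end{lemma}
\begin{proof}
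By \eqref{kappa}, $\|1+\eta\|_k=1-2c_k$ for some $c_k>0$. Apply Minkowski's inequality to $(w-z)+z(1+\eta)+c_kz$.
\end{proof}

The second lemma is a standard one of Khasminskii type.

\begin{lemma}\label{khas}
Let $X_n\in[0,1]$ be adapted to a filtration $(\mathcal F_n)$, with $\E[\sum_{n\ge i}X_n\mid\mathcal F_i]\le C_0$ for all $i$. Then $\E\exp(b\sum_nX_n)\le2$ for some $b>0$ that depends only on $C_0$.
\end{lemma}
\begin{proof}
The hypothesis also holds at stopping times. By Markov's inequality and induction, the sum exceeds $m(2C_0+1)$ with probability at most $2^{-m}$.
\end{proof}

\subsection{Properties of good and bad maps}
Until Section \ref{s6} we identify $(0,1)$ with $\R$ through $\xi=\log\frac x{1-x}$, and lengths $|A|$ refer to this coordinate. The maps $T_j$ become even functions with turning point $0$. We ignore endpoints of intervals and the point $0$, which good maps send to $+\infty$. Put
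\[s(\xi)=-\log|1-2x|=\log\coth\tfrac{|\xi|}2,\qquad y(\xi)=-\log(4x(1-x))=2\log\cosh\tfrac\xi2 .\]
The function $s$ is large near the critical point. It is a decreasing involution of $(0,\infty)$, and $|ds/d\xi|=\sinh s=1/\sinh|\xi|$. The function $y$ is large near $x=0$ and $x=1$. It is $1$-Lipschitz, $y=|\xi|+O(1)$, and $d\lambda=\frac14e^{-y}d\xi$. For $j=(h,\ell)$ define
\[\psi_j(s)=\log\frac{\ell(1-e^{-2s})}{2(1-e^{-\ell s})},\qquad \Theta_j(s)=-\log(1-h+he^{-\ell s}).\]
Direct substitution in \eqref{maps} gives
\begin{align}
y(T_j\xi)-y(\xi)&=-\log(2h\ell)+\psi_j(s)+\Theta_j(s),\label{yformula}\\
\log\Big|\frac{dT_j}{d\xi}\Big|&=g_j(s):=\psi_j(s)+\Theta_j(s)-(\ell-1)s.\label{gformula}
\end{align}
Both $\psi_j$ and $\Theta_j$ vanish at $0$. Since $\ell\ge2$, the derivative $\psi_j'=\frac2{e^{2s}-1}-\frac\ell{e^{\ell s}-1}$ is non-negative and bounded, so $0\le\psi_j\le C\min(s,1)$. Also $0\le\Theta_j'\le\ell$, and $\Theta_j=\ell s$ for good maps. Hence
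\begin{equation}\label{gbounds}
g_j(0)=0,\qquad -\eta_j\le g_j'\le C,\qquad g_j(s)\le s+C\min(s,1).
\end{equation}

\subsection{Images of intervals}
Call an interval $A$ \emph{admissible} if $0<|A|\le2$. For any interval put
\[t(A)=\log^+\frac1{|A|},\qquad s(A)=\inf_As,\qquad \rho(A)=\sup_As-\inf_As .\]
Put $r(A)=\min(\rho(A),1)$ for admissible $A$, and $r(\R)=0$. Note that $t(\R)=s(\R)=0$. If $A^+=\{|\xi|:\xi\in A\}$, then
\begin{equation}\label{integrals}
\rho(A)=\int_{A^+}\sinh s\,d\xi,\qquad |T_jA|=\int_{A^+}e^{g_j(s)}d\xi .
\end{equation}

\begin{lemma}\label{geom}
The following hold for admissible $A$.
\begin{itemize}
\item[(i)] $s(A)\le t(A)+C$. If $\rho(A)>1$, then $|t(A)-s(A)|\le C$ and, for each integer $m\ge0$, the part of $A$ on which $m\le s-s(A)\le m+1$ has measure at most $Ce^{-m}|A|$. For $m=0$ this part contains an interval $A'$ with $\rho(A')=1$ and $|A'|\ge c|A|$.
\item[(ii)] If $j$ is good, then $|T_jA|\ge2\rho(A)$.
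\item[(iii)] If $\rho(A)\le1$, then $T_j$ is monotone on $A$, the variation of $\log|dT_j/d\xi|$ on $A$ is at most $C\rho(A)$, and
\[|T_jA|\le|A|+C\rho(A),\qquad \int|T_jA|\,d\mathbf p(j)\ge|A|+c\rho(A).\]
\item[(iv)] $|t(T_jA)-t(A)+g_j(s(A))|\le Cr(A)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The first claim follows from $\sup_A|\xi|\ge|A|/2$. If $\rho(A)>1$, then $A$ meets $\{s>1\}\subseteq(-1,1)$, so $A\subseteq[-3,3]$. There $|\xi|$ and $|d\xi/ds|$ are comparable to $e^{-s}$. The remaining claims follow, since $A$ lies in $\{s\ge s(A)\}$ and contains a component of $\{s(A)<s<s(A)+1\}$.

(ii) Use \eqref{integrals} and $e^{g_j}\ge e^s\ge2\sinh s$.

(iii) Here $0\notin A$. By \eqref{gbounds} we have the bound on the variation, and $e^{g_j}\le1+C\sinh s$. By Jensen's inequality and by considering only good maps,
\[\int e^{g_j(s)}d\mathbf p(j)\ge\max\big(e^{(1-\theta)s},\tfrac12e^s\big)\ge1+c\sinh s .\]
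Now use \eqref{integrals}.

(iv) Write $z=s(A)$ and $\rho=\rho(A)$. If $\rho\le1$, then $\log|T_jA|=\log|A|+g_j(z)+O(\rho)$, so it is enough to show that $\log^+|T_jA|=\log^+|A|+O(\rho)$. The upper bound follows from (iii). The lower bound is trivial unless $|A|>1$, and then $z\le\rho$ by \eqref{integrals}, so that $g_j(z)=O(\rho)$.

If $\rho>1$, then $t(A)=z+O(1)$ and we must show that $t(T_jA)=z-g_j(z)+O(1)$. We have
\[z-g_j(z)=\log\big((1-h)e^{\ell z}+h\big)+O(1)\ge-C .\]
The interval $A'$ from (i) gives $|T_jA|\ge ce^{g_j(z)-z}$, which proves the upper bound. The lower bound is trivial if $(1-h)e^{\ell z}\le1$. Otherwise $\Theta_j\le-\log(1-h)\le\Theta_j(z)+\log2$. Then $g_j\le g_j(z)+C$ on $[z,\infty)$, and so $|T_jA|\le Ce^{g_j(z)-z}$.
\end{proof}

\section{A Markov chain of intervals}\label{s3}

Throughout Sections \ref{s3.1}--\ref{s3.3} we assume that $\chi>0$ and fix $k\in(1,\kappa)$.

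\subsection{The chain}\label{s3.1}
Let $u_J$ be the uniform probability measure on an interval $J$. To \emph{cut} $J$ means to divide it into subintervals and to choose one of them with probability proportional to its length. The expectation of the uniform measure on the chosen piece is $u_J$.

Given an admissible $J$ and $j\in\Sigma$, we define a random admissible interval $J'$ in three stages.
\begin{enumerate}
\item If $\rho(J)\le1$, put $J^1=J$. Otherwise cut $J$ at $0$ and at the points where $s-s(J)$ is an integer, and call the chosen piece $J^1$. Then $\rho(J^1)\le r(J)$.
\item Let $\varphi$ be the density of $(T_j)_*u_{J^1}$ on $T_jJ^1$. Choose a point uniformly under the graph of $\varphi$. Let $J^2$ be the component of $\{\varphi>\text{height of the point}\}$ above which the point lies.
\item If $|J^2|\le2$, put $J'=J^2$. Otherwise cut $J^2$ into $\lfloor|J^2|\rfloor$ equal pieces and call the chosen piece $J'$.
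\end{enumerate}
Note that $|J^2|\le C$ and $t(J')=t(J^2)$. Given $J^2$, the abscissa of the point in (2) is uniform on $J^2$. Hence $u_{J'}$ has expectation $(T_j)_*u_J$. Iterating with $j=\omega_1,\omega_2,\dots$ gives a chain $(J_n)$ with
\begin{equation}\label{bary}
\E_\omega u_{J_n}=\cL^n_\omega u_{J_0}.
\end{equation}
This identity remains true if we insert further cuts that depend only on the past. Define the \emph{cost} of a step by
\[\Lambda=r(J)+\log\frac{|J|}{|J^1|}+\log\frac{|T_jJ^1|}{|J^2|}.\]

\begin{lemma}\label{cost}
For each fixed $j$ we have $\E e^{\Lambda/2}\le1+Cr(J)$. Given $J^1$, the event $J^2=T_jJ^1$ has probability at least $e^{-C\rho(J^1)}$. Moreover, $\sup_{J^1}s\le s(J)+C\Lambda$.
\end{lemma}
\begin{proof}
Write $B=T_jJ^1$ and $\rho=\rho(J^1)$. By Lemma \ref{geom}(iii), $e^{-C\rho}\le|B|\varphi\le e^{C\rho}$ and $|B|\operatorname{Var}\varphi\le C\rho$. We have $J^2=B$ when the point lies below height $\inf\varphi$, which gives the second claim. Given $J^1$,
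\[\E\frac{|B|}{|J^2|}=|B|\int_0^\infty\#\big\{\text{components of }\{\varphi>z\}\big\}\,dz\le|B|(\inf\varphi+\operatorname{Var}\varphi)\le1+C\rho .\]
If $\rho(J)>1$, then $\E(|J|/|J^1|)^{1/2}\le C\sum_me^{-m/2}$ by Lemma \ref{geom}(i). This proves the first claim. The last claim also follows from Lemma \ref{geom}(i).
\end{proof}

\subsection{Estimates on the depth}
Define the \emph{depth} of an admissible interval by
\[W(J)=w_0+t(J)+\varepsilon\bar y(J),\qquad \bar y(J)=\int y\,du_J .\]
Here $w_0\ge1$ is chosen so that $s(J)\le W(J)$, and $\varepsilon\in(0,1)$ is small. In the next lemma $j$ is random, with law $\mathbf p$.

\begin{lemma}\label{drift}
If $\varepsilon$ is small enough, then $W=W(J)$ and $W'=W(J')$ satisfy
\begin{itemize}
\item[(i)] $|W'-W|\le C(1+s(J)+\Lambda)$;
\item[(ii)] $\E W'\le W-cs(J)+C$;
\item[(iii)] $\E (W')^k\le W^k-cW^{k-1}+C$.
\end{itemize}
\end{lemma}
\begin{proof}
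Apply Lemma \ref{geom}(iv) to $J^1$, and use $-g_j(s)\le\eta_js$ and Lemma \ref{cost}. This gives the upper bound in
\[-C(1+s(J))\le t(J')-t(J)\le\eta_js(J)+C\Lambda .\]
The lower bound follows from $J'\subseteq T_jJ$ and Lemma \ref{geom}(iv). Evaluating \eqref{yformula} at a point of $J^1$ that is mapped into $J'$ gives $|\bar y(J')-\bar y(J)|\le C(1+s(J)+\Lambda)$. This proves (i), and
\begin{equation}\label{path}
W'\le W+(\eta_j+C\varepsilon)s(J)+C(1+\Lambda).
\end{equation}
By Lemma \ref{geom}(i), $\int s\,du_J\le s(J)+Cr(J)$. So \eqref{yformula} and \eqref{bary} give
\[\E\bar y(J')\le\bar y(J)-\chi+Cs(J)+Cr(J).\]
Since $\E\Lambda\le Cr(J)$, we obtain
\begin{equation}\label{mean}
\E W'\le W+(\theta-1+C\varepsilon)s(J)-\varepsilon\chi+Cr(J).
\end{equation}
Fix $\varepsilon$ so that $C\varepsilon\le\min(c_k,1-\theta)$ in \eqref{path} and \eqref{mean}. By \eqref{path} and Lemma \ref{bold},
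\[\|W'\|_k\le W-c_ks(J)+C.\]
This gives (ii). It also gives (iii) if $W$ is bounded, or if $s(J)\ge s_0$ for a large constant $s_0$.

Now let $s(J)\le s_0$ and let $W$ be large. Then $J$ is either very short and away from $0$, or far out in $\R$. In both cases $r(J)$ is small, so $\E W'\le W-\varepsilon\chi/2$ by \eqref{mean}. All moments of $W'-W$ are bounded by (i). Taylor's formula gives
\[\E(W')^k\le W^k-\tfrac12k\varepsilon\chi W^{k-1}+O(W^{k-2}),\]
and (iii) follows.
\end{proof}

\subsection{Coupling}\label{s3.3}
Run two chains $(J_n)$ and $(\tilde J_n)$ with the same $\omega$ and independent auxiliary choices. Put
\[Z_n=\big(W(J_n)^k+W(\tilde J_n)^k\big)^{1/k}.\]
By Lemma \ref{drift}(iii) there is an $R$ such that, conditionally on the past,
\begin{equation}\label{Zdrift}
\|Z_{n+1}\|_k\le Z_n-c\ \text{ if }Z_n>R,\qquad \|Z_{n+1}\|_k\le Z_n+C\ \text{ always}.
\end{equation}

Since $\Sigma_G$ is finite, some good map $T_*$ has positive probability. Let $\ell$ be its order. By \eqref{yformula} and \eqref{gformula}, $T_*$ expands the metric $e^{-y/\ell}d\xi$ by at least $(2\ell)^{1/\ell}$. This metric has finite total length, so the maximal intervals of monotonicity of $T_*^N$ shrink as $N\to\infty$. Each of them is mapped onto $\R$.

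The intervals with $W(J)\le R$ lie in a compact set and have length at least $e^{-R}$. So we can fix $N$ such that the middle third of each of them contains a maximal interval of monotonicity of $T_*^N$. Inside it lies an interval $J^\circ$ that $T_*^N$ maps onto $J_*=[1,2]$. There are finitely many candidates for $J^\circ$, and we take the leftmost one. The endpoints of $J^\circ$ divide $J$ into three pieces of length at least $c$.

Whenever $Z_n\le R$ and no attempt is in progress, we start an \emph{attempt}. We cut $J_n$ and $\tilde J_n$ into their three pieces and run the chains for $N$ steps. The cut is regarded as part of the first of these steps. The attempt \emph{succeeds} if both chains are then equal to $J_*$. Let $\tau$ be the time at which this first happens. From then on the chains make the same choices and there are no further attempts.

For $i<N$ the interval $T_*^iJ^\circ$ has length at most $1$, and $\rho(T_*^iJ^\circ)\le\frac12$ by Lemma \ref{geom}(ii). By Lemma \ref{cost}, with probability at least $c$ both chains choose their middle pieces, the next $N$ maps are $T_*$, and the chains follow the full images. So each attempt succeeds with conditional probability at least $c$.

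\begin{prop}\label{memory}
For admissible $J,\tilde J$ and $n\ge1$,
\[\E\|\cL^n_\omega u_J-\cL^n_\omega u_{\tilde J}\|\le C\big(W(J)^k+W(\tilde J)^k\big)n^{-k}.\]
\end{prop}
\begin{proof}
By \eqref{bary} the left side is at most $2\Pb(\tau>n)$, so it suffices to show that $\|\tau\|_k\le CZ_0$. By \eqref{Zdrift} and Minkowski's inequality, $(Z_n+cn)^k$ is a supermartingale until the first attempt. So the starting time of that attempt has $L^k$ norm at most $Z_0/c$.

At the end of an attempt $Z$ has bounded $L^k$ norm. Hence the time from the start of one attempt to the start of the next, or to $\tau$, has conditional $L^k$ norm at most $C$. The $i$-th attempt takes place with probability at most $(1-c)^{i-1}$. Thus $\|\tau\|_k\le CZ_0+C\sum_i(1-c)^{(i-1)/k}$.
\end{proof}

Lebesgue measure can itself be represented by the chain. Choose a unit interval $[i,i+1]$ according to $\lambda$, and apply stage (2) to the normalised restriction of $\lambda$ to it. As in Lemma \ref{cost}, this gives a random admissible interval $I$ with
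\begin{equation}\label{initial}
\E u_I=\lambda,\qquad \E e^{cW(I)}<\infty .
\end{equation}

\subsection{The acs probability measure and annealed decay}

\begin{proof}[Proof of Theorem \ref{thmA} and Corollary \ref{cor}]
First let $\mu$ be any acs probability measure. By \eqref{yformula} the function $y\circ F-y$ is bounded below. A coboundary that is bounded below is integrable with integral zero, as one sees by truncating $y$. Hence
\[\chi=\iint(\psi_j+\Theta_j)\,d\mu\,d\mathbf p\ge2q\int s\,d\mu>0 .\]
The logarithmic derivatives in the coordinates $x$ and $\xi$ differ by this coboundary. So the Lyapunov exponent equals $\iint g_j\,d\mu\,d\mathbf p\ge(1-\theta)\int s\,d\mu>0$. For logistic maps it also equals $\chi-\int s\,d\mu\ge(1-\frac1{2q})\chi$. The rest of the corollary is a special case of the theorems, with $\theta=2(1-q)$.

Conversely, let $\chi>0$, and start a single chain from $J_0=I$. Then $\cP^n\lambda=\E u_{J_n}$, and Lemma \ref{drift}(iii) gives
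\begin{equation}\label{moments}
\E W(J_n)^k+\sum_{i<n}\E W(J_i)^{k-1}\le Cn\qquad(n\ge1).
\end{equation}
Proposition \ref{memory}, averaged over the laws of $J_0$ and $J_1$, gives $\|\cP^n\lambda-\cP^{n+1}\lambda\|\le Cn^{-k}$. So there is an acs probability measure $\mu$ with
\begin{equation}\label{conv}
\|\cP^n\lambda-\mu\|\le Cn^{1-k}.
\end{equation}
Every probability measure $\nu\ll\lambda$ is a norm limit of finite convex combinations of the measures $u_J$. By Proposition \ref{memory}, $\cP^n\nu\to\mu$ in norm. This proves uniqueness. It also proves mixing, since it suffices to test on functions of $x$ and finitely many coordinates of $\omega$.

By \eqref{moments} we may assume $R$ so large that $\Pb(W(J_i)\le R)\ge\frac12$ for infinitely many $i$. If $W(J)\le R$, then $T_*^N$ maps $J$ onto everything, and its derivative in the coordinate $x$ is bounded. So $\cP^Nu_J\ge c\lambda$. Thus $\cP^{i+N}\lambda\ge c\lambda$ for infinitely many $i$, and $\mu\ge c\lambda$.
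\end{proof}

If an admissible $J$ is cut into at most $D$ pieces and $\hat J$ is the chosen one, then $\Lambda^*=\log(|J|/|\hat J|)$ satisfies
\begin{equation}\label{extracut}
\E e^{\Lambda^*}\le D,\qquad W(\hat J)\le W(J)+\Lambda^*+2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thmB}]
Choose $k\in(1,\kappa)$ with $1-k\le\gamma$, and let $|\phi|_\alpha\le1$. Divide $[0,1]$ into $\lceil n^{k/\alpha}\rceil$ equal cells. Let $\hat\phi$ be constant on cells, with $|\hat\phi|\le1$ and $|\hat\phi-\phi|\le n^{-k}$. Start the chain from $I$, cut $J_n$ at the cell boundaries, and call the chosen piece $\hat J$. Then
\[\hat\phi\,\cP^n\lambda=\E[\hat\phi(\hat J)u_{\hat J}],\qquad \E W(\hat J)^k\le Cn,\]
by \eqref{moments} and \eqref{extracut}. Proposition \ref{memory} now yields
\[\Big\|\cP^n(\hat\phi\,\cP^n\lambda)-\Big(\int\hat\phi\,d\cP^n\lambda\Big)\cP^n\lambda\Big\|\le Cn^{1-k}.\]
Together with \eqref{conv} this gives $\|\cP^n(\phi\mu)-(\int\phi\,d\mu)\mu\|\le Cn^{1-k}$. Finally, $Cor_n(f,\phi)$ is the integral of $x\mapsto\int f(\omega,x)\,d\Pb(\omega)$ against this signed measure.
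\end{proof}

\section{Growth of intervals along a typical sequence}\label{s4}

In this section intervals are not cut. We follow their images until they cease to be admissible. For admissible $A$ put $\hat T_jA=T_jA$ if this interval is admissible, and $\hat T_jA=\R$ otherwise. Put $\hat T_j\R=\R$. The operation $\hat T_j$ preserves inclusions, and $t(\hat T_jA)=t(T_jA)$ for admissible $A$.

For an interval $A$ \emph{started at time $i$} we write $A_i=A$ and $A_{m+1}=\hat T_{\omega_{m+1}}A_m$. For a fixed horizon $n$ put
\[S_i(A)=\sum_{m=i}^ns(A_m).\]
If $A\subseteq B$, then $S_i(A)\ge S_i(B)$. The aim of this section is the following estimate.

\begin{prop}\label{growth}
For each $k\in(1,\kappa)$ there is a $\zeta>0$ with the following property. For all large $n$ there is an event $G_n$, depending on $\omega_1,\dots,\omega_n$ and of probability at least $1-n^{-\zeta}$, on which
\[S_i(A)\le n^{1/k}\max\big(t(A),\log^2n\big)\]
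for all $0\le i\le n$ and all admissible $A$ with $t(A)\le n$.
\end{prop}

For a single interval, large values of $S_i(A)$ are only polynomially unlikely. So a union bound over the exponentially many intervals is not possible. We will show that large values can be charged to a small family of intervals centred at the critical point.

\subsection{Nested intervals}

\begin{lemma}\label{rsum}
There is a $b>0$ such that $\E\exp(b\sum_mr(A_m))\le2$ for all $A$.
\end{lemma}
\begin{proof}
Put $\Phi(A)=|A|$ for admissible $A$, and let $\Phi(\R)$ be a large constant. We claim that $\E\Phi(\hat T_jA)\ge\Phi(A)+cr(A)$. If $\rho(A)\le1$, this follows from Lemma \ref{geom}(iii). If $\rho(A)>1$, then $\hat T_jA=\R$ for all good $j$, by Lemma \ref{geom}(ii). As $\Phi$ is bounded, Lemma \ref{khas} applies.
\end{proof}

Let $A\subseteq H$, each admissible or equal to $\R$, and put $e=t(A)-t(H)\ge0$ and $d=s(A)-s(H)\ge0$. If $d>1$, then $H=\R$ or $\rho(H)>1$. So Lemma \ref{geom}(i) gives
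\begin{equation}\label{dbound}
t(H)\le s(H)+C\ \text{ if }d>1,\qquad d\le e+C\ \text{ always}.
\end{equation}
Lemma \ref{geom}(iv) and the inequality $g_j'\ge-\eta_j$ give
\begin{equation}\label{pair}
t(\hat T_jA)-t(\hat T_jH)\le e+\eta_jd+C\big(r(A)+r(H)\big).
\end{equation}

\begin{lemma}\label{nested}
For $k\in(1,\kappa)$ and $A\subseteq H$ as above, started at time $0$,
\[\Big\|\sum_{m\ge0}\big(s(A_m)-s(H_m)\big)\Big\|_k\le C\big(1+t(A)-t(H)\big).\]
\end{lemma}
\begin{proof}
Fix $k'\in(k,\kappa)$. Let $e_m$ and $d_m$ belong to the pair $A_m\subseteq H_m$, and let $\epsilon_m$ be the last term in \eqref{pair} for this pair. Put $X_m=x_0+e_m+c_{k'}\sum_{i<m}d_i$, where $x_0$ is a large constant. Then $d_m\le X_m$ and
\[0\le X_{m+1}\le X_m+\epsilon_m+(\eta_{\omega_{m+1}}+c_{k'})d_m .\]
By Lemma \ref{bold}, the conditional $L^{k'}$ norm of $X_{m+1}$ is at most $X_m+\epsilon_m\le X_me^{\epsilon_m/x_0}$. So, with $\mathcal E_m=\sum_{i<m}\epsilon_i$, the process $(X_me^{-\mathcal E_m/x_0})^{k'}$ is a supermartingale. H\"older's inequality gives
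\[\|X_m\|_k\le X_0\,\big\|e^{\mathcal E_m/x_0}\big\|_{kk'/(k'-k)}.\]
By Lemma \ref{rsum} the last norm is bounded uniformly in $m$ if $x_0$ is large. Let $m\to\infty$.
\end{proof}

For $z\ge0$ let $B(z)=\{\xi:s(\xi)\ge z\}$ if this interval is admissible, and $B(z)=\R$ otherwise. The first case holds for $z\ge1$. We have $t(B(z))=z+O(1)$ and $A\subseteq B(s(A))$.

\subsection{The uniform estimate}

\begin{proof}[Proof of Proposition \ref{growth}]
Fix $k'\in(k,\kappa)$ and $\zeta>0$ with $(1+2\zeta)/k'<1/k$. Let $\log^2n\le K\le2n$. We show that, outside an event of probability $n^{-2\zeta}+Cn^2e^{-K}$,
\begin{equation}\label{goal}
S_i(A)\le CKn^{(1+2\zeta)/k'}\qquad\text{for all $i\le n$ and all $A$ with $t(A)\le K$.}
\end{equation}
The proposition follows by taking the $O(\log n)$ values $K=2^m\log^2n$.

By \eqref{yformula}, $y$ decreases by at most a constant in each step. So if $A$ contains a point with $|\xi|\ge Cn$, then $S_i(A)\le1$. Every other $A$ with $t(A)\le K$ contains one of at most $Cne^K$ grid intervals of length $\frac12e^{-K}$. It suffices to prove \eqref{goal} for these.

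\medskip
\emph{Step 1: anchoring at the critical point.} Fix $i$ and a grid interval $A$, started at time $i$. We construct intervals $H_m\supseteq A_m$, beginning with $H_i=\R$. Put $d_m=s(A_m)-s(H_m)$ and $e_m=t(A_m)-t(H_m)$. Let $D\ge1$ be a constant, to be chosen below. If $d_m>D$, we say that we \emph{anchor} at time $m$, and put $H'_m=B(s(A_m))$. Otherwise put $H_m'=H_m$. In both cases let $H_{m+1}=\hat T_{\omega_{m+1}}H'_m$.

At an anchoring time we have $s(H_m')=s(A_m)$ and, by \eqref{dbound},
\[t(A_m)-t(H_m')\le t(A_m)-s(A_m)+C\le e_m-d_m+C.\]
So \eqref{pair} gives, with a constant $C_1$ that does not depend on $D$,
\begin{equation}\label{credit}
e_{m+1}\le e_m+C_1\big(r(A_m)+r(H_m')\big)+\begin{cases}C_1-d_m&\text{if we anchor at time }m,\\ \eta_{\omega_{m+1}}d_m&\text{otherwise.}\end{cases}
\end{equation}
Let $N_m$ be the number of anchorings up to time $m$. Each of the following statements holds for all $m$ simultaneously, with probability at least $1-e^{-2K}$:
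\begin{itemize}
\item[(a)] $\sum_{l\le m}r(A_l)\le(2K+1)/b$;
\item[(b)] $\sum_{l\le m}r(H'_l)\le(2K+N_m)/b$;
\item[(c)] $\sum_{l\le m,\ d_l\le D}\big(\eta_{\omega_{l+1}}+\frac{1-\theta}2\big)d_l\le C_DK$, where $C_D$ depends on $D$.
\end{itemize}
Statement (a) follows from Lemma \ref{rsum}. For (b), let $\mathcal D_v$ be the sum of $r(H_l')$ from the $v$-th anchoring until just before the next one, with $\mathcal D_v=0$ if there is no $v$-th anchoring. By Lemma \ref{rsum} the partial products of $\frac12e^{b\mathcal D_v}$ form a supermartingale, and we apply the maximal inequality. For (c), the bounded variable $\eta+\frac{1-\theta}2$ has negative mean. So the exponential of a small multiple of the sum is a supermartingale.

Take $D=2C_1(1+1/b)+1$. Summing \eqref{credit}, and using (a)--(c), $e_i\le K+1$ and $e_{m+1}\ge0$, we obtain
\begin{equation}\label{dsum}
\sum_{m}d_m\le K':=CK .
\end{equation}
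By a union bound, \eqref{dsum} holds for all $i\le n$ and all grid intervals outside an event of probability $Cn^2e^{-K}$.

\medskip
\emph{Step 2: the levels that can be reached.} We define numbers $z_m\ge0$ that depend only on $\omega_1,\dots,\omega_m$. Put $z_0=0$. Given $z_a$, start the intervals $I^a=B(z_a+K')$ and $O^a=B(z_a)$ at time $a$. For $m\ge1$ put
\[z_m=\max_{a<m}s(I^a_m).\]
We claim that for $a\le m$,
\begin{equation}\label{tree}
s(I^a_m)\le\sum_{v\le a}\big(s(I^v_m)-s(O^v_m)\big).
\end{equation}
All terms on the right are non-negative. If $z_a=0$, then $O^a=\R$ and \eqref{tree} is clear. Otherwise there is a $v<a$ with $s(I^v_a)=z_a$. Then $I^v_a\subseteq O^a$, so $s(O^a_m)\le s(I^v_m)$, and \eqref{tree} follows by induction on $a$.

By \eqref{tree} and Lemma \ref{nested}, applied conditionally on $\omega_1,\dots,\omega_a$,
\[\E\sum_{m\le n}z_m\le\sum_{a\le n}\E\big(S_a(I^a)-S_a(O^a)\big)\le CnK .\]
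For integers $l\ge0$ put
\[Y(m,l)=S_m(B(l+1))-S_m(B(l))\ge0 .\]
This variable is independent of $z_m$, and $\E Y(m,l)^{k'}\le C$ by Lemma \ref{nested}. Hence, by Markov's inequality, outside an event of probability $n^{-2\zeta}$,
\begin{equation}\label{Ysum}
\sum_{m\le n}\ \sum_{0\le l<z_m+K'}Y(m,l)^{k'}\le CKn^{1+2\zeta}.
\end{equation}

\medskip
\emph{Step 3: conclusion.} Assume \eqref{dsum} and \eqref{Ysum}. We first show by induction that $s(A_m)\le z_m+K'$ at every anchoring time $m$. At the first one $H_m=\R$, so $s(H_m)=0$. At a later one, let $a$ be the previous anchoring time. By induction $H_a'\supseteq I^a$, so $H_m\supseteq I^a_m$ and $s(H_m)\le z_m$. In both cases $s(A_m)=s(H_m)+d_m\le z_m+K'$.

We have $s(H'_m)=S_m(H_m')-S_{m+1}(H_{m+1})$, where $S_{n+1}=0$, and $S_i(H_i)=0$. Therefore
\[S_i(A)\le\sum_{m=i}^nd_m+\sum_{m=i}^ns(H_m')\le K'+\sum_{\text{anchoring times }m\le n}\big(S_m(H_m')-S_m(H_m)\big).\]
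At an anchoring time, $B(\lceil s(A_m)\rceil)\subseteq H_m'$ and $H_m\subseteq B(\lfloor s(H_m)\rfloor)$. So the term for time $m$ is at most the sum of $Y(m,l)$ over $\lfloor s(H_m)\rfloor\le l<\lceil s(A_m)\rceil$. There are at most $3d_m$ such values of $l$, and they all satisfy $l<z_m+K'$. In total we use at most $3K'$ distinct pairs $(m,l)$, all of which occur in \eqref{Ysum}. By H\"older's inequality,
\[S_i(A)\le K'+(3K')^{1-1/k'}\big(CKn^{1+2\zeta}\big)^{1/k'}.\]
This proves \eqref{goal}.
\end{proof}

\section{Quenched decay of correlations}\label{s5}

We assume that $\chi>0$ and return to the chain of Section \ref{s3}.

\subsection{The cost of an excursion}

\begin{lemma}\label{excursion}
For every small enough $\delta>0$, the expected sum of $r(J_i)$ over the times before the first $i$ with $|J_i|\ge\delta$ is bounded, uniformly in $J_0$.
\end{lemma}
\begin{proof}
Put $\Phi(J)=|J|$ if $|J|<\delta$, and $\Phi(J)=2$ otherwise. It suffices to show that $\E\Phi(J')\ge\Phi(J)+cr(J)$ when $|J|<\delta$. Write $\rho=\rho(J)$, and let $\rho_0$ be a small constant.

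If $\rho\le\rho_0$, then $J^1=J$ and $J'=J^2$. For small $\delta$ and $\rho_0$, Lemmas \ref{geom}(iii) and \ref{cost} give
\[\E|J'|\ge e^{-C\rho}(|J|+c\rho)\ge|J|+\tfrac12c\rho .\]
If $\rho>\rho_0$, then with probability at least some $c'$, independent of $\delta$, the map is good, $\rho(J^1)\ge\rho_0$ and $J^2=T_jJ^1$. In that case $|J'|\ge\min(1,2\rho_0)$ by Lemma \ref{geom}(ii). So $\E\Phi(J')\ge2c'\ge\Phi(J)+c'$ if $\delta\le\min(c',\rho_0)$.
\end{proof}

\subsection{The coupling time for a fixed sequence}
For $\omega\in\Sigma^{\mathbb Z}$ put $\lambda^m_\omega=\cL^m_{\sigma^{-m}\omega}\lambda$. Given $\gamma$, let $\mathcal C_n$ be the partition of $[0,1]$ into $\lceil e^{n^\gamma}\rceil$ equal cells, and put
\[D_{m,n}(\omega)=\sum_{B\in\mathcal C_n}\big\|\cL^n_\omega(1_B\lambda^m_\omega)-\lambda^m_\omega(B)\,\cL^n_\omega\lambda\big\| .\]

\begin{prop}\label{quenched}
For each $\gamma\in(0,1-\frac1\kappa)$ there are $c_0\in(0,1)$ and $\zeta>0$ such that $\Pb(D_{m,n}>e^{-n^\gamma})\le n^{-\zeta}$ for all large $n$ and all $0\le m\le c_0n$.
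\end{prop}

\begin{proof}
Choose $k\in(1,\kappa)$ with $\gamma<1-1/k$, and put
\[K=n^\gamma,\qquad M=(2n)^{1/k},\qquad K_0=\log^2(2n).\]
Then $MK_0K=o(n)$. Let $I$ and $\tilde I$ be independent intervals as in \eqref{initial}. Start one chain from $I$ at time $-m$. On arrival at time $0$, cut it at the boundaries of $\mathcal C_n$, call the chosen piece $J_0$, and let $\Lambda^*$ be as in \eqref{extracut}. Start a second chain from $\tilde J_0=\tilde I$, and couple the two from time $0$ on as in Section \ref{s3.3}. The cell containing $J_0$ is independent of $\tilde J_0$, so \eqref{bary} gives
\[D_{m,n}(\omega)\le2\Pb_\omega(\tau>n).\]
Let $G$ be the event that $\sigma^{-m}\omega\in G_{2n}$. By Proposition \ref{growth} and Markov's inequality it suffices to show that $\Pb(G\cap\{\tau>n\})\le Ce^{-2K}$. Call an event \emph{negligible} if its probability is $O(e^{-2K})$. By \eqref{initial} and \eqref{extracut}, outside a negligible event,
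\begin{equation}\label{start}
W(I)+W(\tilde I)+\Lambda^*\le CK .
\end{equation}

\emph{Step 1: close approaches to the critical point.} Let $\Xi_i$ be the sum of those of the numbers $s(J_i)$ and $s(\tilde J_i)$ that are defined and exceed $MK_0$. Put $\Xi=\sum_{-m\le i<n}\Xi_i$. We claim that on $G$, outside a negligible event,
\begin{equation}\label{Xi}
\Xi\le CMK=o(n).
\end{equation}
We treat the first chain; the second is handled in the same way.

Fix $\delta$ as in Lemma \ref{excursion}, so small that all pieces cut at the start of an attempt have length at least $\delta$. Divide the times before $n$ into \emph{windows}, starting a new window at the initial time and whenever $|J_i|\ge\delta$. An attempt can start only at the first time of a window. Stage (3) cuts only in the last step of a window, or just before the cut by $\mathcal C_n$.

For a window $w=\{i,\dots,l\}$, let $A\subseteq J_i$ be the interval of points whose orbits pass through all the pieces chosen up to time $l$. Its images $A_v$ lie in $J_v$ for $v\in w$. So they are admissible, and $s(J_v)\le s(A_v)$. Let $\Lambda_v$ be the cost of the step from time $v$ to time $v+1$. By the distortion bound in Lemma \ref{geom}(iii), an ordinary step inside the window satisfies
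\[\log\frac{|J_v|}{|A_v|}\le\log\frac{|J_{v+1}|}{|A_{v+1}|}+C\Lambda_v .\]
The cut of an attempt adds at most $C$ to the right side, and the cut by $\mathcal C_n$ adds at most $C+\Lambda^*$. Since $A_l=J_l$, we obtain
\[t(A)\le\Gamma_w:=C\Big(1+\sum_{v\in w}\Lambda_v\Big),\]
except in the first window and the window containing $0$. There we must add $t(I)$ and $\Lambda^*$, respectively, which are at most $CK$ by \eqref{start}.

By Lemma \ref{excursion}, applied before and after time $0$ if necessary, and by Lemma \ref{khas}, the sum of the values of $r$ in a window has a bounded exponential moment, conditionally on the past. By Lemma \ref{cost}, the exponential of the sum of $\Lambda_v/2-Cr$ over successive steps is a supermartingale. H\"older's inequality now gives a $b'>0$ such that $\E e^{2b'\Gamma_w}\le C$, conditionally on the past at the start of $w$. Hence, for large $n$ and with the same conditioning,
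\[\E\exp\big(b'\Gamma_w1_{\{\Gamma_w>K_0\}}\big)\le1+Ce^{-b'K_0}\le1+\frac1n .\]
There are at most $2n$ windows. So $\sum_w\Gamma_w1_{\{\Gamma_w>K_0\}}\le CK$ outside a negligible event. In particular $t(A)\le2n$ in every window, and on $G$ Proposition \ref{growth} gives
\[\sum_{v\in w}s(J_v)\le M\max(t(A),K_0).\]
Windows with $t(A)\le K_0$ contribute nothing to $\Xi$, and the other windows contribute at most $CMK$ in total. This proves \eqref{Xi}.

\medskip
\emph{Step 2: an exponential supermartingale.} For $i\ge0$ put
\[V_i=Z_i+\varepsilon'\big(W(J_i)+W(\tilde J_i)\big),\qquad s_i=s(J_i)+s(\tilde J_i).\]
Expectations in this step are conditional on the past. For a small constant $\varepsilon'>0$, \eqref{Zdrift} and Lemma \ref{drift} show that the increment $\Delta=V_{i+1}-V_i$ satisfies, when $Z_i>R$,
\[\E\Delta\le-c(1+s_i),\qquad |\Delta|\le C(1+s_i+\Lambda_i+\tilde\Lambda_i).\]
Here $\E e^{(\Lambda_i+\tilde\Lambda_i)/4}\le C$. Put $\beta=c_1/(MK_0)$ with $c_1$ small. If $Z_i>R$ and $s_i\le2MK_0$, then
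\[\E e^{\beta\Delta}\le1+\beta\E\Delta+C\beta^2(1+s_i)^2\le e^{-c_2\beta}\]
for a constant $c_2>0$. If $s_i>2MK_0$, then $s_i\le2\Xi_i$ and $\E e^{\beta\Delta}\le e^{C\beta\Xi_i}$. If $Z_i\le R$, then $\E e^{\beta\Delta}\le e^{C\beta}$, whether or not an attempt starts. In all cases
\[\E e^{\beta\Delta}\le\exp\big(\beta(-c_2+C1_{\{Z_i\le R\}}+C\Xi_i)\big).\]
In the same way, Lemma \ref{drift}(i) and (ii) show that each increment $\Delta$ of $W$ before the cut at time $0$ satisfies $\E e^{\beta\Delta}\le\exp(C\beta(1+\Xi_i))$.

Let $U$ be the number of $i\in[0,n)$ with $Z_i\le R$, and let $c_3>0$ be a small constant. By Markov's inequality, outside an event of probability $2e^{-c_3\beta n}$,
\begin{align*}
W(J_0)&\le W(I)+Cm+C\Xi+c_3n+\Lambda^*+2,\\
0\le V_n&\le V_0-c_2n+CU+C\Xi+c_3n .
\end{align*}
This event is negligible, because $\beta n/K\to\infty$. We also have $V_0\le2W(J_0)+2W(\tilde I)$. If $c_0$ and $c_3$ are small, then \eqref{start} and \eqref{Xi} give $U\ge cn$.

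If in addition $\tau>n$, then each time counted by $U$ belongs to an attempt. So the first $\lfloor cn/N\rfloor-1$ attempts have all failed. This has probability at most $Ce^{-cn}$, which is negligible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Proposition \ref{memory} gives $\E\|\lambda^{n+1}_\omega-\lambda^n_\omega\|\le Cn^{-k}$ for some $k>1$. So $\lambda_\omega^n$ converges in norm almost surely. Its limit $\mu_\omega$ is absolutely continuous and satisfies $(T_{\omega_1})_*\mu_\omega=\mu_{\sigma\omega}$.

Apply Proposition \ref{quenched} with an exponent $\gamma'\in(\gamma,1-\frac1\kappa)$. Starting from a large $n_0$, put
\[m_i=\lfloor c_0n_i\rfloor,\qquad n_{i+1}=n_i+m_i,\qquad n_i'=\lceil n_i/c_0\rceil .\]
These sequences grow geometrically. By the Borel--Cantelli lemma, almost surely the three quantities
\[D_{m_i,n_i}(\sigma^{-n_i}\omega),\qquad D_{n_i,n_i'}(\omega),\qquad D_{0,n_i'}(\omega)\]
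are at most $\exp(-n_i^{\gamma'})$ for all large $i$. The first of them bounds $\|\lambda_\omega^{n_{i+1}}-\lambda_\omega^{n_i}\|$, so
\[\|\mu_\omega-\lambda_\omega^{n_i}\|\le C_\omega\exp(-n_i^{\gamma'}).\]
Approximate $\phi$ by a function that is constant on the cells of $\mathcal C_{n_i'}$. The other two quantities then give, for $\nu=\mu_\omega$ and for $\nu=\lambda$,
\[\Big\|\cL^{n_i'}_\omega(\phi\nu)-\Big(\int\phi\,d\nu\Big)\cL_\omega^{n_i'}\lambda\Big\|\le C_\omega|\phi|_\alpha\exp(-\alpha n_i^{\gamma'}).\]
The case $\phi=1$, $\nu=\mu_\omega$ allows us to replace $\cL_\omega^{n_i'}\lambda$ by $\mu_{\sigma^{n_i'}\omega}$. The norm in the theorem is non-increasing in $n$, and $n'_{i+1}\le Cn_i$. Since $\gamma'>\gamma$, the theorem follows.
\end{proof}

\section{Lower bounds and final remarks}\label{s6}

We now use the coordinate $x$ again, and write $x_n=T^n_\omega(x)$. We need the following result of Melbourne \cite[Theorem 1.2]{Mel}. Let $\phi$ be a bounded observable of an ergodic probability preserving system, and let $\gamma<0$. Suppose that $|Cor_n(f,\phi)|\le C\|f\|_\infty n^{\gamma}$ for all bounded $f$. Then, for each $\epsilon>0$, the probability that the $n$-th Birkhoff average of $\phi$ differs from its mean by more than $\epsilon$ is $O(n^\gamma)$.

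\begin{proof}[Proof of Theorem \ref{thmD}]
(i) Since $Q_4(\sin^2\vartheta)=\sin^22\vartheta$, the map $U=Q_4^m\circ Q_a$ fixes its critical point $\frac12$. The corresponding word has probability $p_0=p(1-p)^m$. There is an interval $B$ around $\frac12$ such that $|U^l(x)-\frac12|\le2^{-2^l}$ for all $x\in B$ and $l\ge0$. By Theorem \ref{thmA}, $\mu(B)>0$.

Put $\epsilon=\frac14\int x\,d\mu$. For large $n$ choose $l$ with $4n\le2^l<8n$. For $0\le v<n$ let $E_v$ be the event that $x_v\in B$ and that the next maps are $l$ copies of the word for $U$, followed by $Q_4$. On $E_v$, the orbit is within $4^{1-4n}$ of $1$ at time $v+l(m+1)+1$. After that it stays below $\epsilon$ until time $3n$. So $v$ is determined by the last time before $3n$ at which the orbit is at least $\epsilon$, and the events $E_v$ are disjoint.

Their union has measure $n\mu(B)p_0^l(1-p)\ge cn^{1+\log_2p_0}$. On it, the average of $x_{2n},\dots,x_{3n-1}$ is at most $\epsilon$. By stationarity and Melbourne's theorem, the bound of Theorem \ref{thmB} cannot hold with $\gamma<1+\log_2p_0$.

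(ii) Choose $\beta>0$ with $1-\gamma<\beta<1/\kappa$, and put $m_i=\lceil\beta i\rceil$ and $L_i=2^{m_i}$. The word consisting of $m_i$ copies of $Q_2$ followed by $Q_4$ has probability at least $c2^{-\beta\kappa i}$, and $\beta\kappa<1$. By the Borel--Cantelli lemma, almost surely for all $i\ge i_0(\omega)$ this word starts at some time $n_i$ with $2^i\le n_i\le2^{i+1}-m_i-2$. It acts as $x\mapsto1-(1-2x)^{2L_i}$.

The left inverse branches of $Q_2$ and $Q_4$ map $(0,\frac12)$ into itself. They are convex, fix $0$, and have derivative at least $\frac14$. Let $v_i$ be the composition of these branches that leads from time $n_{i+1}$ back to time $n_i+m_i+1$. Then
\[v_i(x)\ge4^{-2^{i+2}}x,\qquad \frac{v_i'(x)}{v_i(x)}\ge\frac1x .\]
Logistic maps are symmetric about $\frac12$. Hence $\Psi_i(x)=\frac12\big(1-v_i(x)^{1/(2L_i)}\big)$ is an inverse branch from time $n_{i+1}$ back to time $n_i$. It maps $(0,\frac12)$ into itself, and
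\[|\Psi_i'(x)|=\frac{v_i(x)^{1/(2L_i)}}{4L_i}\cdot\frac{v_i'(x)}{v_i(x)}\ge\frac{2^{-2^{i+2}/L_i}}{4L_i}\ge\exp\big(-C2^{(1-\beta)i}\big).\]
Given a large $n$, let $2^{i-1}<n\le2^i$. Compose $\Psi_{i-1},\dots,\Psi_{i_0}$ with the left branches that lead from time $n_{i_0}$ back to time $0$. We find an interval $A$ with
\[\lambda(A)\ge c_\omega\exp(-Cn^{1-\beta})\]
on which $T^{n_i}_\omega$, and therefore $T_\omega^n$, is injective. Choose $\phi$ supported in $A$ with $|\phi|_1\le1$, $\int\phi\,d\lambda=0$ and $\int|\phi|\,d\lambda\ge c\lambda(A)^2$. By injectivity, $\|(T^n_\omega)_*(\phi\lambda)\|=\int|\phi|\,d\lambda$. Since $1-\beta<\gamma$, this is at least $e^{-n^\gamma}$ for large $n$.
\end{proof}

\medskip
For $h=\frac12$ the left branches in \eqref{maps} are those of the bad maps in \cite{KZ}, where the annealed upper bound has exponent $\gamma_1=\log\theta/\log\ell_{\max}$ and $\ell_{\max}$ is the largest order of a bad map. From \eqref{kappa} we get $1\le\theta\,\ell_{\max}^{\kappa-1}$. So $1-\kappa\le\gamma_1$, with strict inequality as soon as two different orders occur among the bad maps. Our maps keep their second smooth branch, so the modified maps of \cite{KZ} are not literally a special case.

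\medskip
The exponents in Theorems \ref{thmB} and \ref{thmC} are optimal for the class, but we have not determined the rate of each individual system. For the pair $Q_a,Q_4$ the rate should depend on the probability that the critical point returns to itself, and on how closely it can return without doing so exactly. It is natural to ask whether the annealed decay is exponential for Lebesgue almost every $a$, in contrast with the dense set in Theorem \ref{thmD}(i). We also leave open what happens for general heights when $\theta\ge1$, and for orders between $1$ and $2$, where $\psi_j$ is no longer increasing.

\end{document}
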